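# Exact maximin $L_1$-distance Latin hypercube designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximin distance criterion is a standard tool for choosing Latin hypercube designs, but provably optimal designs are known only for special sizes. We determine the optimal $L_1$-distance for every run size $n\ge5$ and every number of factors $m\ge Cn\log^2n$, where $C$ is an absolute constant. It equals $\lfloor (n+1)m/3\rfloor$, unless $(n+1)m\equiv3$ or $4 \pmod 6$, when it is smaller by one. The formula fails for $m<0.6n-13$, so the range is best possible up to a factor of order $\log^2n$. More generally, we characterize all nearly constant distance matrices of Latin hypercube designs in this range. The designs are obtained from weighted averages over level permutations.

## 1. Introduction

The maximin distance criterion [Johnson, Moore and Ylvisaker (1990)] asks that the two closest runs of a design be as far apart as possible. Since Morris and Mitchell (1995) it has usually been applied within the class of Latin hypercube designs. Most such designs come from computer search, with no proof of optimality. Lin and Tang (2015) survey the area and point to the lack of methods that give exact maximin designs of flexible sizes.

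For $n$ runs and $m$ factors, the minimum $L_1$-distance is at most the average distance $(n+1)m/3$ [van Dam, Rennen and Husslage (2009); Zhou and Xu (2015)]. The optimum is known for $m=2$ [van Dam et al. (2007)], and van Dam, Rennen and Husslage (2009) treated a few small run sizes. The work closest to ours is Wang, Xiao and Xu (2018), who constructed equidistant $n\times n$ designs when $2n+1$ is prime, along with related optimal and asymptotically optimal designs. Further algebraic families appear in Xiao and Xu (2017) and Li, Liu and Tang (2021). For arbitrary $n$, equidistant designs can be read off from pairwise uniform families of permutations [Kuperberg, Lovett and Peled (2017)], but these need at least $n(n-1)$ factors. To our knowledge, no earlier result gives the optimum for general $n$ with subquadratic $m>2$.

Our starting point is an idea of Tang, Xu and Lin (2012). They showed that the discrepancy of a factorial design, averaged over all level permutations, depends only on the combinatorial structure of the design, and then searched for good permutations. Zhou and Xu (2014) extended this to distance criteria. An average usually yields only an inequality for a single criterion. An exact maximin design requires control of $\binom n2$ distances at once.

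Two additions make this possible. The first is to weight the permutations, so that the average can be moved in any feasible direction. The second is to permute only short intervals of levels and to pair each permutation with its mirror image. Table 1 shows the effect. Design $B$ comes from Design $A$ by permuting levels 1, 2, 3 of $F_1$ and making the mirrored change in $F_2$. The distance between runs 1 and 3 drops from 4 to 2, and that between runs 2 and 3 rises from 2 to 4. The other thirteen distances are unchanged.

**Table 1.** *A level permutation with a local effect*

| Run | $A$: $F_1$ | $A$: $F_2$ | $B$: $F_1$ | $B$: $F_2$ |
|---|---|---|---|---|
| 1 | 1 | 3 | 2 | 2 |
| 2 | 2 | 2 | 1 | 3 |
| 3 | 3 | 1 | 3 | 1 |
| 4 | 4 | 6 | 4 | 6 |
| 5 | 5 | 5 | 5 | 5 |
| 6 | 6 | 4 | 6 | 4 |

We use intervals of decreasing length, each length correcting the error left by the previous one. This plan resembles iterative absorption in combinatorial design theory [Glock et al. (2023)]. The weights come from ranking correlated normal variables, a device related to the method of Iman and Conover (1982) for inducing rank correlations.

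Section 2 states the main results. Section 3 describes the construction, Section 4 treats other distance criteria, and Section 5 concludes. Proofs not given in the text are in the Appendix.

## 2. Maximin distance designs

Let $V=\{1,\dots,n\}$ be the set of runs, with $n\ge5$ throughout. An *ordering* of a set $W\subseteq V$ of size $t$ is a bijection $\pi:W\to\{1,\dots,t\}$. Its distance matrix is $D_\pi=(|\pi(a)-\pi(b)|)_{a,b\in W}$. Matrices indexed by $W$ are extended by zeros when necessary. We write $I$ and $J$ for the identity and all-one matrices, with a subscript when the index set is not clear. The average of $D_\pi$ over all $t!$ level permutations is

$$\bar D_W=\frac{t+1}{3}(J-I)_W. \tag{2.1}$$

A Latin hypercube design $X$, or LHD$(n,m)$, has as columns $m$ orderings $\pi_1,\dots,\pi_m$ of $V$. Its $L_1$-distance matrix is $D(X)=(d_{ab})=\sum_kD_{\pi_k}$. Let $d(X)=\min_{a\ne b}d_{ab}$, and let $d^*(n,m)$ be the maximum of $d(X)$ over all LHD$(n,m)$. Put

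$$P=\binom n2,\qquad \mu=\frac{(n+1)m}{3}.$$

The sum of the entries of $D_\pi$ does not depend on $\pi$, so (2.1) gives $\sum_{a<b}d_{ab}=P\mu$. If $s_a$ is the sum of the levels in run $a$, then

$$d_{ab}\equiv s_a+s_b\pmod 2. \tag{2.2}$$

Hence every triangle has even perimeter, a classical property of integer $L_1$-metrics [Deza and Laurent (1997)].

**Definition 2.1.** A symmetric $n\times n$ integer matrix $T$ with zero diagonal is *admissible* if $\sum_{a<b}T_{ab}=P\mu$ and $T_{ab}+T_{bc}+T_{ac}$ is even for all $a,b,c$.

Near the average, these necessary conditions are also sufficient.

**Theorem 2.2.** *There are absolute constants $C,\varepsilon>0$ with the following property. If $m\ge Cn\log^2n$, then every admissible $T$ with $|T_{ab}-\mu|\le\varepsilon m$ for all $a\ne b$ is the distance matrix of an LHD$(n,m)$.*

We take $C$ large enough that $\varepsilon m\ge4$ in this range. The maximin problem then reduces to arithmetic.

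**Theorem 2.3.** *If $m\ge Cn\log^2n$, then*

$$d^*(n,m)=\begin{cases}\lfloor (n+1)m/3\rfloor-1,&\text{if }(n+1)m\equiv3\text{ or }4\pmod 6,\\ \lfloor (n+1)m/3\rfloor,&\text{otherwise.}\end{cases}$$

*In the same range, an equidistant LHD$(n,m)$ exists if and only if $6$ divides $(n+1)m$.*

**Example 2.4.** Take $n=100$, for which $2n+1$ is composite. For $m$ in the range of Theorem 2.3, the bound $\lfloor101m/3\rfloor$ is attained when $m\equiv0,1,4,5\pmod6$. It is missed by exactly one when $m\equiv2,3\pmod 6$.

Some lower bound on $m$ that is linear in $n$ cannot be avoided.

**Theorem 2.5.** *For all $m\ge1$,*

$$d^*(n,m)\le\frac{(n+1)m}3-\frac{3(n-1)-5m}{45}.$$

*In particular, the formula in Theorem 2.3 fails whenever $m<0.6n-13$.*

## 3. Construction of designs with prescribed distances

A *frame* of size $t$ is an ordering $\sigma$ of $V$ together with its *windows*

$$W_i=\sigma^{-1}\{(i-1)t+1,\dots,it\},\qquad i=1,\dots,\lfloor n/t\rfloor.$$

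Let $A_\sigma$ be the average of $D_\sigma$ over all permutations of levels within the windows.

Given an ordering $\pi_i$ of each window, we form two *twin columns*. A run $a\in W_i$ receives level $(i-1)t+\pi_i(a)$ in the first and level $it+1-\pi_i(a)$ in the second. A run in no window receives level $\sigma(a)$ in both. The two levels of a run in $W_i$ average to the midpoint of the $i$th interval. Two runs that share no window have the same relative order in both columns, so their distance does not depend on the $\pi_i$. Two runs in $W_i$ are at distance $2|\pi_i(a)-\pi_i(b)|$. This proves our first lemma.

**Lemma 3.1.** *The distance matrix of the twin columns is $2A_\sigma+2\sum_i(D_{\pi_i}-\bar D_{W_i})$. Their row sums do not depend on the $\pi_i$.*

We next ask how far weights can move the average (2.1). Let $\mathcal E(W)$ be the space of real symmetric matrices on $W$ whose diagonal is zero and whose entries sum to zero. For any matrix $A$ on $W$, define

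$$\|A\|_W=\|QAQ\|_{\rm op},\qquad Q=(I+J)_W^{-1/2},$$

where $\|\cdot\|_{\rm op}$ is the spectral norm. For symmetric $A$, the bound $\|A\|_W\le\alpha$ means $-\alpha(I+J)\preceq A\preceq\alpha(I+J)$ in the positive semidefinite order.

**Lemma 3.2.** *There is an absolute constant $c_0\in(0,1]$ such that the following holds. If $|W|=t\ge3$, $E\in\mathcal E(W)$ and $\|E\|_W\le c_0t$, then some random ordering $\pi$ of $W$ satisfies $\mathbb ED_\pi=\bar D_W+E$.*

For windows of size three, weighted averages can be rounded without error. An ordering of a triple gives distance 2 to one pair, which may be any of the three, and distance 1 to the other two. A random ordering therefore spreads one unit of mass over the three pairs. For a family of triples, this is a fractional solution of a transportation problem from triples to pairs. A feasible transportation problem with integer supplies and demands has an integer solution, which gives the next lemma.

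**Lemma 3.3.** *Let $\pi_1,\dots,\pi_k$ be random orderings of triples. If $\sum_i\mathbb ED_{\pi_i}$ is an integer matrix, then it equals $\sum_iD_{\pi_i'}$ for some fixed orderings $\pi_i'$ of the same triples.*

The construction has stages $\ell=0,\dots,L$, with window sizes $t_\ell=\max(3,\lceil n/2^\ell\rceil)$. Here $L$ is the first index with $t_L=3$.

1. Choose the frames of all stages at random.
2. Add two or three columns that give the row sums the required parities.
3. At stage $\ell<L$, divide the current error among the windows and draw their orderings from Lemma 3.2. This cancels the current error and leaves only a new sampling error.
4. At stage $L$, use Lemma 3.3 instead of sampling.

The main task in the proof is to show that the sampling error of one stage can be divided among the windows of the next.

## 4. Connection to other distance criteria

Search algorithms often minimize the criterion $\phi_p=(\sum_{a<b}d_{ab}^{-p})^{1/p}$ of Morris and Mitchell (1995). Theorem 2.2 also gives the optimum of $\phi_p$ for every $p>0$.

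**Theorem 4.1.** *Let $m\ge Cn\log^2n$, and let $\psi$ be convex on $(0,\infty)$. The minimum of $\sum_{a<b}\psi(d_{ab})$ over all LHD$(n,m)$ equals the minimum of $\sum_{i=1}^P\psi(y_i)$ over all lists of integers $y_1,\dots,y_P$ such that:*

*(i) $\sum_iy_i=P\mu$ and $\max_iy_i-\min_iy_i\le2$;*

*(ii) the number of odd terms is $z(n-z)$ for some integer $0\le z\le n/2$.*

Thus each criterion of this kind has an optimal design with at most three distinct distances.

## 5. Conclusion

Weighted averages over level permutations, applied to shorter and shorter intervals, realize every admissible distance matrix near the average. This solves the maximin $L_1$-distance problem for all run sizes $n\ge5$ once $m\ge Cn\log^2n$. The result is one of existence, and the constant given by the proof is large. We do not know whether the logarithms can be removed. The method does not cover Euclidean distance, for which Lemma 3.1 fails.

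## Appendix: Proofs

We use the matrix Bernstein inequality [Tropp (2012), Theorem 1.4, applied to both signs].

**Lemma A.1.** *Let $X_j$ be finitely many independent symmetric $k\times k$ random matrices with mean zero, $\|X_j\|_{\rm op}\le b$ and $\|\sum_j\mathbb EX_j^2\|_{\rm op}\le v$. Then, for $u>0$,*

$$\Pr\Big(\Big\|\sum_jX_j\Big\|_{\rm op}\ge u\Big)\le2k\exp\Big(-\frac{u^2}{2v+2bu/3}\Big).$$

Suppose that $Y_j$ are independent, $0\preceq Y_j\preceq bI$ and $\sum_j\mathbb EY_j\preceq\nu I$. Since $Y_j^2\preceq bY_j$, the lemma gives

$$\Pr\Big(\Big\|\sum_j(Y_j-\mathbb EY_j)\Big\|_{\rm op}\ge\delta\nu\Big)\le2k\exp\Big(-\frac{\delta^2\nu}{3b}\Big),\qquad0<\delta\le1. \tag{A.1}$$

For an ordering $\pi$ of $t$ runs, let $\xi_j$ be the indicator vector of $\{a:\pi(a)\le j\}$. The distance $|\pi(a)-\pi(b)|$ counts the $\xi_j$ that separate $a$ from $b$. Therefore

$$(t-1)J-2D_\pi=\sum_{j=1}^{t-1}(2\xi_j-\mathbf 1)(2\xi_j-\mathbf 1)^T\succeq0, \tag{A.2}$$

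and

$$x^TD_\pi x=-2\sum_{j=1}^{t-1}(x^T\xi_j)^2\qquad\text{whenever }x^T\mathbf 1=0. \tag{A.3}$$

**Proof of Lemma 3.2.** Write $\|\cdot\|$ for $\|\cdot\|_W$ and $\circ$ for the entrywise product. From the definition,

$$\|J\|\le1,\qquad\|J-I\|\le1,\qquad\tfrac12\max|A_{ab}|\le\|A\|\le\|A\|_{\rm op}\le t\max|A_{ab}|. \tag{A.4}$$

We also have

$$\|AB\|\le(t+1)\|A\|\|B\|,\qquad\|A\circ B\|\le3\|A\|\|B\|. \tag{A.5}$$

The first bound follows from $QABQ=(QAQ)(I+J)(QBQ)$. For the second, let $v_a$ be the columns of $Q^{-1}$. Then

$$x^T(A\circ B)y=\Big(\sum_ax_av_a\otimes v_a\Big)^T(QAQ\otimes QBQ)\Big(\sum_by_bv_b\otimes v_b\Big),$$

and $\sum_ax_av_a\otimes v_a$ has squared length $x^T(3I+J)x\le3x^T(I+J)x$.

Let $Y\in\mathcal E(W)$ with $\|Y\|<1$. Take a centered normal vector $Z$ with the positive definite covariance matrix $(I+J-Y)/2$, so that $\mathbb E(Z_a-Z_b)^2=1+Y_{ab}$ for $a\neq b$. Let $\pi(a)$ be the rank of $Z_a$. Two centered jointly normal variables with correlation $\rho$ have opposite signs with probability $\arccos(\rho)/\pi$. Hence $Z_c$ lies between $Z_a$ and $Z_b$ with probability $F(Y_{ab},Y_{ac},Y_{cb})$, where

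$$F(u,v,w)=\frac1\pi\arccos\frac{1+v+w-u}{2\sqrt{(1+v)(1+w)}}.$$

The distance $|\pi(a)-\pi(b)|$ is one plus the number of such $c$. So $\Phi(Y)=\mathbb ED_\pi-\bar D_W$, which belongs to $\mathcal E(W)$, has off-diagonal entries

$$\Phi(Y)_{ab}=\sum_{c\ne a,b}\big\{F(Y_{ab},Y_{ac},Y_{cb})-\tfrac13\big\}.$$

It suffices to solve $\Phi(Y)=E$.

The function $F$ is analytic near the origin. Its constant term is $1/3$, and its linear term is $\kappa\{u-(v+w)/2\}$ with $\kappa=1/(\pi\sqrt3)$. The linear part of $\Phi$ is therefore

$$(\mathcal LY)_{ab}=\kappa\{(t-1)Y_{ab}-(r_a+r_b)/2\},\qquad a\ne b,$$

where $r=Y\mathbf 1$. Since $\sum_ar_a=0$, the row sums of $\mathcal LY$ are $\kappa tr_a/2$. It follows that $\mathcal L$ is a bijection of $\mathcal E(W)$, with

$$\mathcal L^{-1}E=\frac{E+t^{-1}(J-I)\circ(EJ+JE)}{\kappa(t-1)},\qquad\|\mathcal L^{-1}E\|\le\frac{9\|E\|}{\kappa(t-1)}.$$

Let $Y^{(i)}$ be the $i$th entrywise power of $Y$, with $Y^{(0)}=J-I$. A monomial $u^iv^jw^k$ of $F$ contributes the matrix $Y^{(i)}\circ(Y^{(j)}Y^{(k)})$ to $\Phi(Y)$. By (A.5), this matrix has norm at most $3(t+1)(3\|Y\|)^{i+j+k}$.

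Choose an absolute constant $\Gamma\ge1$ such that the series represents $F$ on $[-1/(3\Gamma),1/(3\Gamma)]^3$ and its coefficients of each total degree $g$ have absolute sum at most $\Gamma^g$. For $\|Y\|\le1/(6\Gamma)$, the remainder $\mathcal R(Y)=\Phi(Y)-\mathcal LY\in\mathcal E(W)$ satisfies

$$\|\mathcal R(Y)\|\le3(t+1)\sum_{g\ge2}(3\Gamma\|Y\|)^g\le54\Gamma^2(t+1)\|Y\|^2.$$

Thus $\|\mathcal L^{-1}(E-\mathcal R(Y))\|\le C_1(c_0+\|Y\|^2)$ for an absolute constant $C_1\ge1$.

Put $\eta=\min\{1/(6\Gamma),1/(2C_1)\}$ and $c_0=\eta/(2C_1)$. The continuous map $Y\mapsto\mathcal L^{-1}(E-\mathcal R(Y))$ sends the closed ball of radius $\eta$ in $\mathcal E(W)$ into itself. By Brouwer's theorem it has a fixed point, and there $\Phi(Y)=E$. $\square$

We now fix the parameters. Let $\varepsilon=c_0/300$ and $m\ge Cn\log^2n$, with $C$ sufficiently large. Put $M=\lfloor m/2\rfloor-1$. Stage $\ell$ has $M_\ell$ frames of size $t_\ell$, where

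$$M_\ell=\Big\lfloor\frac M4\Big(2^{-\ell}+\frac1L\Big)\Big\rfloor\quad(1\le\ell\le L),\qquad M_0=M-\sum_{\ell=1}^LM_\ell.$$

Write $K_\ell=M_\ell/n$. Since $1\le L\le\log_2n$,

$$M_0\ge\frac m5,\qquad K_\ell\ge\frac m{30n\log n},\qquad K_{\ell-1}\le8K_\ell,\qquad t_{\ell-1}\le2t_\ell.$$

In a uniformly random frame of size $t_\ell$, two given runs share a window with probability

$$p_\ell=\Big\lfloor\frac n{t_\ell}\Big\rfloor\frac{t_\ell(t_\ell-1)}{n(n-1)}\in\Big[\frac{t_\ell}{3n},\frac{t_\ell}n\Big].$$

So $\lambda_\ell=M_\ell p_\ell$ lies between $K_\ell t_\ell/3$ and $K_\ell t_\ell$. Let $\mathcal W_\ell$ be the family of windows of stage $\ell$, counted with multiplicity. For a pair $e$ of runs, let $\lambda_\ell(e)$ be the number of these windows that contain $e$.

For a vector $\theta$ indexed by pairs, let $q_W(\theta)=\sum_{e\subseteq W}(\theta_e-\bar\theta_W)^2$, where $\bar\theta_W$ is the mean of $\theta$ over the pairs in $W$.

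Two union bounds occur below. Each involves $O(mn^2)$ events, each of probability at most $2n^2\exp(-c\min_\ell K_\ell)$, where $c>0$ denotes an absolute constant. If $m=un\log^2n$, the total is $O(un^{5-cu/30}\log^2n)$. This is less than one for all $u\ge C$ when $C$ is large.

**Lemma A.2.** *The frames can be chosen so that the following hold at every stage $\ell$.*

*(a) $|\lambda_\ell(e)-\lambda_\ell|\le\lambda_\ell/\sqrt{t_\ell}$ for every pair $e$.*

*(b) $\sum_{W\in\mathcal W_\ell}q_W(\theta)\ge\lambda_\ell\,q_V(\theta)/12$ for every $\theta$.*

*(c) If $\ell\ge1$ and $W\in\mathcal W_\ell$, then*

$$\sum_{U\in\mathcal W_{\ell-1}}(|U\cap W|-1)(I+J)_{U\cap W}\preceq64K_\ell t_\ell^2(I+J)_W.$$

*(d) $\|\sum_\sigma(A_\sigma-\bar D_V)\|_V\le\varepsilon mn/2$, where the sum is over all $M$ frames.*

**Proof.** Choose all frames independently and uniformly, and drop the subscript $\ell$.

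(a) Apply (A.1) with $k=b=1$, $\nu=\lambda$ and $\delta=t^{-1/2}$. The failure probability for one pair is at most $2e^{-K/9}$.

(b) Let $\operatorname{Var}_W$ be the variance of $\theta_e$ for a uniform pair $e\subseteq W$. Let $\alpha$ be the mean of $(\theta_{ab}-\theta_{bc})^2$ over distinct $a,b,c\in V$. The inequality

$$(\theta_{ab}-\theta_{cd})^2\le2(\theta_{ab}-\theta_{bc})^2+2(\theta_{bc}-\theta_{cd})^2$$

bounds the corresponding mean over disjoint pairs by $4\alpha$. Hence $\operatorname{Var}_V\le2\alpha$.

For a uniform triple, the expected variance is $\alpha/3$. A uniform pair in $W$ can be drawn by first drawing a uniform triple in $W$. The law of total variance thus gives $\mathbb E\operatorname{Var}_W\ge\alpha/3\ge\operatorname{Var}_V/6$ for a uniform $t$-set $W$. Consequently,

$$\lambda q_V(\theta)/6\le\mathbb E\sum_{W\in\mathcal W}q_W(\theta)\le\lambda\sum_e\theta_e^2.$$

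The windows of one frame are disjoint, so together they contribute the quadratic form of an orthogonal projection. Apply (A.1) with $k=P$, $b=1$, $\nu=\lambda\ge K$ and $\delta=1/12$. This gives (b) for all $\theta$ with zero sum. Neither side of (b) changes when a constant is added to $\theta$.

(c) Condition on $W$. One frame of stage $\ell-1$ contributes a block diagonal positive semidefinite matrix of spectral norm at most $t^2$. Its mean has constant diagonal $2(t-1)p_{\ell-1}\le4t^2/n$. By symmetry its off-diagonal entries are equal, and they lie between zero and the diagonal value. The mean is therefore at most $(4t^2/n)(I+J)_W$. Multiply by $Q$ on both sides and apply (A.1) with $b=t^2$, $\nu=32Kt^2$ and $\delta=1$.

(d) Take $Q=(I+J)_V^{-1/2}$ and $Y_\sigma=Q\{(n-1)J-2A_\sigma\}Q$. By (A.2), $0\preceq Y_\sigma\preceq n^2I$. Since $\mathbb EA_\sigma=\bar D_V$, we have $\mathbb EY_\sigma\preceq nI$. Apply (A.1) with $b=n^2$, $\nu=mn$ and $\delta=\varepsilon$.

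The union bound completes the proof. $\square$

Fix such frames from now on.

**Lemma A.3.** *If $R\in\mathcal E(V)$ and $\max|R_{ab}|\le\gamma\lambda_\ell$, then $R=\sum_{W\in\mathcal W_\ell}R_W$, where $R_W\in\mathcal E(W)$ has entries of absolute value at most $24\gamma$.*

**Proof.** By scaling, assume $\gamma=1/24$. View the matrices as vectors indexed by pairs. The sums $\sum_WR_W$ with $R_W\in\mathcal E(W)$ and entries in $[-1,1]$ form a compact convex set. By the separation theorem, it suffices to find for each $\theta$ such a sum with $\sum_W\langle\theta,R_W\rangle\ge\langle\theta,R\rangle$.

For $e\subseteq W$, take

$$R_W(e)=\binom{t_\ell}2^{-1}\sum_{e'\subseteq W}\operatorname{sign}(\theta_e-\theta_{e'}).$$

Let $\chi_u$ be the indicator of $\{e:\theta_e>u\}$, and let $h_u$ be the size of this set. Writing $|\theta_e-\theta_{e'}|=\int|\chi_u(e)-\chi_u(e')|\,du$ gives $\langle\theta,R_W\rangle=\int q_W(\chi_u)\,du$. By Lemma A.2(b),

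$$\sum_W\langle\theta,R_W\rangle\ge\frac{\lambda_\ell}{12}\int\frac{h_u(P-h_u)}P\,du\ge\frac{\lambda_\ell}{24}\int\min(h_u,P-h_u)\,du\ge\int\langle\chi_u,R\rangle\,du=\langle\theta,R\rangle.$$

The last two steps use that $R$ has zero sum. $\square$

**Lemma A.4.** *Let $1\le\ell\le L$. Suppose that the windows $U\in\mathcal W_{\ell-1}$ have independent random orderings $\pi_U$ with $\|\mathbb ED_{\pi_U}-\bar D_U\|_U\le t_{\ell-1}$. Put $H=\sum_U(D_{\pi_U}-\mathbb ED_{\pi_U})$. With positive probability,*

$$H=\sum_{W\in\mathcal W_\ell}E_W,\qquad E_W\in\mathcal E(W),\qquad\|E_W\|_W\le c_0t_\ell.$$

**Proof.** Write $t,K,\lambda$ for the parameters of stage $\ell$, and $\tau=t_{\ell-1}\le2t$. Let $H_W$ be the principal submatrix of $H$ on $W$. We first show that, with positive probability,

$$|H_{ab}|\le\varepsilon Kt^{3/2},\qquad\|H_W\|_W\le\varepsilon Kt^2,\qquad|\mathbf 1^TH_W\mathbf 1|\le\varepsilon Kt^3 \tag{A.6}$$

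for all $a,b$ and all $W\in\mathcal W_\ell$.

*First bound.* By Lemma A.2(a), a pair lies in at most $2\lambda_{\ell-1}\le32Kt$ windows $U$. Each contributes a distance in $[0,2t]$. Apply (A.1) with $k=1$, $b=2t$, $\nu=64Kt^2$ and $\delta=\varepsilon/(64\sqrt t)$. The failure probability is at most $2e^{-cK}$.

*Second bound.* Fix $W$ and let $Q=(I+J)_W^{-1/2}$. Only those $U$ for which $S=U\cap W$ has size $s\ge2$ contribute to $H_W$, and the sums below are over these $U$. Let $G_U$ be the restriction of $(\tau-1)J-2D_{\pi_U}$ to $S$, so that

$$H_W=-\tfrac12\sum_U(G_U-\mathbb EG_U).$$

By (A.2), $0\preceq QG_UQ\preceq\tau sI$. By (2.1) and the hypothesis, $\mathbb EG_U\preceq3\tau(I+J)_S$. Using $s\le2(s-1)$ and Lemma A.2(c), we get

$$\sum_U\mathbb E\big[(QG_UQ)^2\big]\preceq6\tau^2\,Q\Big\{\sum_U(s-1)(I+J)_S\Big\}Q\preceq1536Kt^4I.$$

Lemma A.1, with $b=2t^2$ and $u=2\varepsilon Kt^2$, bounds the failure probability by $2te^{-cK}$.

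*Third bound.* For the same $U$ and $S$, let $N_j$ count the runs $a\in S$ with $\pi_U(a)\le j$. Then

$$\mathbf 1_S^TD_{\pi_U}\mathbf 1_S=2\sum_{j=1}^{\tau-1}N_j(s-N_j).$$

Applying (A.3) to $x=\mathbf 1_S-(s/\tau)\mathbf 1_U$ gives

$$\mathbb E\sum_j(N_j-js/\tau)^2=-\tfrac12x^T(\mathbb ED_{\pi_U})x\le\tfrac12\Big(\frac{\tau+1}3+\tau\Big)x^Tx\le\tau s.$$

The function $y(s-y)$ is $s$-Lipschitz on $[0,s]$. By the Cauchy–Schwarz inequality,

$$\operatorname{Var}(\mathbf 1_S^TD_{\pi_U}\mathbf 1_S)\le4s^2\,\mathbb E\Big(\sum_j|N_j-js/\tau|\Big)^2\le4\tau^2s^3.$$

Evaluating Lemma A.2(c) at the all-one vector gives $\sum_U(s^3-s)\le64Kt^2(t+t^2)$. The variances therefore sum to at most $2000Kt^6$. Lemma A.1, with $k=1$, $b=2t^3$ and $u=\varepsilon Kt^3$, bounds the failure probability by $2e^{-cK}$. The union bound now gives (A.6).

Suppose that (A.6) holds. Let $\beta_W$ be the mean off-diagonal entry of $H_W$, so that $|\beta_W|\le\frac32\varepsilon Kt$. Put

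$$E'_W=\{H_W-\beta_W(J-I)_W\}/\lambda\in\mathcal E(W).$$

Since $\lambda\ge Kt/3$ and $t\ge3$, we have $\|E_W'\|_W\le\frac92\varepsilon t$. The remainder $R=H-\sum_WE_W'$ lies in $\mathcal E(V)$. By Lemma A.2(a), every pair $e$ satisfies

$$|R_e|\le|H_e|\,\Big|1-\frac{\lambda_\ell(e)}\lambda\Big|+\frac1\lambda\sum_{W\supseteq e}|\beta_W|\le4\varepsilon Kt\le12\varepsilon\lambda.$$

By Lemma A.3 and (A.4), $R=\sum_WR_W$ with $\|R_W\|_W\le288\varepsilon t$. Then $E_W=E'_W+R_W$ has norm at most $300\varepsilon t=c_0t$. $\square$

**Proof of Theorem 2.2.** The frames supply $2M$ twin columns, which leaves two or three extra columns. If there are three, choose one arbitrarily. By Lemma 3.1, the row sums of these $m-2$ columns are already determined.

We use the last two columns to fix parities. Since $T$ is admissible, $T_{ab}\equiv y_a+y_b\pmod2$ with $y_a=T_{1a}$. We may assume that

$$\sum_ay_a\equiv mn(n+1)/2\pmod2.$$

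For odd $n$, this is arranged by adding one to every $y_a$ if necessary. For even $n$, it follows from $P\mu\equiv(n-1)\sum_ay_a\pmod 2$ and $3P\mu=(n-1)\,mn(n+1)/2$.

The current row sums total $(m-2)n(n+1)/2$. So the number of runs $a$ whose sum differs in parity from $y_a$ is even. Group these runs in pairs. Give the $i$th pair the levels $(2i-1,2i)$ in one new column and $(2i,2i-1)$ in the other. Give each remaining run the same unused level in both. By (2.2), the resulting design satisfies

$$D(X)\equiv T\pmod2 \tag{A.7}$$

for every choice of orderings of the windows.

By Lemma 3.1, $D(X)=T$ if and only if

$$\sum_{\ell=0}^L\sum_{W\in\mathcal W_\ell}(D_{\pi_W}-\bar D_W)=\Delta_0,$$

where

$$2\Delta_0=(T-m\bar D_V)-\sum_{\pi\text{ extra}}(D_\pi-\bar D_V)-2\sum_\sigma(A_\sigma-\bar D_V).$$

Each of the three terms lies in $\mathcal E(V)$. By (A.4) and Lemma A.2(d),

$$\|\Delta_0\|_V\le\tfrac12(\varepsilon mn+3n^2+\varepsilon mn)\le2\varepsilon mn.$$

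Once the orderings at the stages before $\ell$ are fixed, let

$$\Delta_\ell=\Delta_0-\sum_{j<\ell}\sum_{W\in\mathcal W_j}(D_{\pi_W}-\bar D_W).$$

We show by induction that they can be fixed so that

$$\Delta_\ell=\sum_{W\in\mathcal W_\ell}E_W,\qquad E_W\in\mathcal E(W),\qquad\|E_W\|_W\le c_0t_\ell. \tag{A.8}$$

At stage 0 every window is $V$, and $E_W=\Delta_0/M_0$ has norm at most $10\varepsilon n$. Suppose that (A.8) holds at stage $\ell-1$. By Lemma 3.2, we may draw independent orderings with $\mathbb ED_{\pi_U}=\bar D_U+E_U$ for $U\in\mathcal W_{\ell-1}$. Then $\Delta_\ell=-H$ in the notation of Lemma A.4. That lemma provides an outcome for which (A.8) holds at stage $\ell$.

It remains to order the triples of stage $L$ so that their distance matrices sum to

$$B=\sum_{W\in\mathcal W_L}(\bar D_W+E_W).$$

Arbitrary orderings $\pi'_W$ of these triples give a design $X'$ with $T-D(X')=2(B-\sum_WD_{\pi'_W})$. So $B$ is an integer matrix by (A.7). By Lemma 3.2, each summand of $B$ is the mean distance matrix of a random ordering. Lemma 3.3 now gives the required orderings. $\square$

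**Proof of Theorem 2.3.** Write $(n+1)m=6q+r$ with $0\le r\le5$, so that $\mu=2q+r/3$. The claim is that $d^*=2q$ for $r\le4$ and $d^*=2q+1$ for $r=5$.

For the upper bound, we always have $d^*\le\lfloor\mu\rfloor\le2q+1$. Suppose that $d(X)=2q+1$. By (2.2), at most $n^2/4$ distances are odd, and $n^2/4<2P/3$ because $n\ge5$. More than a third of the distances are thus at least $2q+2$. Hence $\mu>2q+4/3$, which forces $r=5$.

For the lower bound we construct an admissible matrix. The number $g=Pr/3=P\mu-2qP$ is an integer. For odd $n$ it is even, because $P\mu=m(n-1)n(n+1)/6$ is even. Choose the off-diagonal entries of a starting matrix as follows.

- If $r\le4$ and $g$ is even, give every pair the value $2q$.
- If $r\le4$ and $g$ is odd, then $n\ge6$ is even and $g\ge P/3\ge n-1$. Give the $n-1$ pairs containing run 1 the value $2q+1$, and all others the value $2q$.
- If $r=5$, then $n\ge6$ is even. Choose $z\in\{n/2-1,n/2\}$ with $z(n-z)\equiv g\pmod2$, and note that $z(n-z)\ge P/3$. Split the runs into classes of sizes $z$ and $n-z$. Use the value $2q+1$ between classes and $2q+2$ within classes.

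In each case all perimeters are even, and the sum over pairs falls short of $P\mu$ by an even number between $0$ and $2P$. Add 2 to as many distinct pairs as needed. The resulting matrix is admissible. Its off-diagonal entries are within 4 of $\mu$ and are at least the claimed value. Theorem 2.2 realizes it.

Finally, an equidistant design has perimeters $3\mu=(n+1)m$ with $\mu$ an integer, so $r=0$. If $r=0$, the matrix constructed above has all off-diagonal entries equal. $\square$

**Proof of Theorem 2.5.** Let $X$ have minimum distance $d$, and let $x$ be its first column, centered. Then $x^Tx=n(n^2-1)/12$. By (A.3), every column makes a nonpositive contribution to $x^TD(X)x$. Keeping only the first,

$$x^TD(X)x\le-\frac12\sum_{j=1}^{n-1}j^2(n-j)^2=-\frac{n^2+1}5\,x^Tx.$$

The matrix $D(X)-d(J-I)$ has nonnegative entries with sum $n(n-1)(\mu-d)$, and $|x_a|\le(n-1)/2$. Hence

$$x^TD(X)x\ge-d\,x^Tx-\tfrac14n(n-1)^3(\mu-d).$$

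Combining the two bounds gives

$$\frac{n^2-1}5\le d+\frac{3(n-1)^2}{n+1}(\mu-d)\le\mu+3(n+1)(\mu-d).$$

Dividing by $3(n+1)$ yields the stated inequality. The value in Theorem 2.3 is at least $\mu-4/3$, which is possible only if $m\ge(3n-63)/5$. $\square$

**Proof of Theorem 4.1.** Start from the list of distances of any design. It has sum $P\mu$, and it satisfies (ii) by (2.2). While two terms differ by at least 3, transfer 2 from the larger to the smaller. This preserves the sum and all parities, and by convexity it does not increase $\sum_i\psi(y_i)$. It strictly decreases $\sum_iy_i^2$, so the process ends with a list satisfying (i) and (ii).

Conversely, take a list satisfying (i) and (ii). Split the runs into classes of sizes $z$ and $n-z$. Assign the odd terms to the pairs between classes and the even terms to the other pairs. The resulting matrix is admissible, with off-diagonal entries within 2 of $\mu$. Theorem 2.2 realizes it. $\square$
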